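\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\integers}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[A short proof of the cubical Tits alternative]
{A short proof of the Tits alternative for CAT(0) cubical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F65, 20F67}
\keywords{CAT(0) cubical complex, Tits alternative, Dilworth's theorem}

\begin{abstract}
We give an elementary proof of a theorem of Sageev and Wise: if a group
acts properly on a finite-dimensional CAT(0) cubical complex and its finite
subgroups have bounded order, then it contains a nonabelian free group or
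is virtually a finitely generated abelian group. In the absence of free
subgroups, one application of Zorn's lemma yields an invariant family of
halfspaces to which Dilworth's theorem applies, and the resulting chains
give the abelian quotient. The proof uses no boundary, no splitting theorem
and no induction on dimension.
\end{abstract}

\maketitle

\section{Introduction}

Tits proved that a finitely generated linear group is virtually solvable
unless it contains $F_2$, the free group of rank~$2$ \cite{Tits72}.
Dichotomies of this kind are now called \emph{Tits alternatives}. In this
note we give a short proof of the one found by Sageev and Wise
\cite[Thms~1.1 and~3.1]{SW05}:

\begin{thm}\label{thm:main}
Let $G$ act properly on a finite-dimensional CAT(0) cubical complex, and
assume that the finite subgroups of $G$ have bounded order. Then every
subgroup of $G$ either contains $F_2$ or is virtually a finitely generated
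abelian group.
\end{thm}

The complex need not be locally finite, and the groups need not be finitely
generated. Properness is used only to know that vertex stabilizers are
finite. A group acting freely has no nontrivial finite subgroup, by
Lemma~\ref{lem:fixed} below, so we obtain:

\begin{cor}
The conclusion of Theorem~\ref{thm:main} holds for every group that acts
freely on a finite-dimensional CAT(0) cubical complex.
\end{cor}

As explained in \cite{SW05}, Thompson's group shows that finite dimension
is needed, and infinite locally finite groups acting on trees show that
the bound on finite subgroups is needed.

We know of the following earlier approaches.

\begin{enumerate}
\item Sageev and Wise \cite{SW05} induct on dimension and apply the
Algebraic Torus Theorem \cite{DS00} to a hyperplane stabilizer.

\item Caprace and Sageev \cite[Thm~F and Cor.~G]{CS11} use essential
subcomplexes, product decompositions and their Flipping Lemma to find
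either $F_2$ or a finite orbit in the complex or its visual boundary. They
then appeal to work of Caprace and Lytchak.

\item One can instead finish in the Roller boundary, using Caprace's
description of its point stabilizers \cite[Appendix]{CFI16}, which rests
on Hagen's unidirectional boundary sets. See \cite[Thm~2.10]{Gen19} for
this deduction, and Fioravanti \cite{Fio18} for median spaces of finite rank.

\item Genevois \cite{Gen23} outlines a streamlined combinatorial version
of (2) and (3).
\end{enumerate}

The last of these is the simplest proof known to us, and the closest to
ours. It first passes, by iteration, to an invariant convex subgraph of the
Roller compactification all of whose hyperplanes can be flipped. If
ping-pong fails there, one shows that the boundary of this subgraph has
finitely many components, and deduces that the group virtually fixes a
point $\xi$ of the compactification. One then shows that finitely many
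boundary components have $\xi$ in their closure, attaches a homomorphism
to each, and proves that the common kernel is locally elliptic.

Our proof needs neither the subgraph, nor the fixed point, nor either of
the two finiteness statements about boundary components. In their place we
use an invariant family of halfspaces that contains a side of every
hyperplane and has no four pairwise disjoint members. This family takes a
few lines to construct, and Dilworth's theorem applies to it directly. The
kernel is then controlled by a count, with no need for axes or for a
classification of isometries. Besides two basic properties of hyperplanes,
we quote only the theorems of Ramsey and Dilworth and the fixed point
theorem for bounded orbits.

Several ingredients are borrowed. Playing ping-pong with flipped halfspaces
is due to Caprace and Sageev \cite{CS11}. Our maximal family $\cU$ plays
the role of the minimal invariant convex sets of \cite{Fio18,Gen23}.
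Dilworth's theorem was applied to intervals in cubical complexes in
\cite{BCGNW09}. Our homomorphisms are versions of Caprace's transfer
characters \cite[Appendix]{CFI16}, and we obtain them from a finite
invariant set of Busemann functions, much as Tointon and Yadin do for
groups of linear growth \cite{TY16}. The contribution of this note is the
shortcut just described; none of the conclusions is new.

Our argument counts halfspaces, which suggests a question.

\begin{prob}
Does it adapt, with a measure in place of counting, to give an equally
short proof of Fioravanti's alternative \cite{Fio18} for median spaces of
finite rank?
\end{prob}

\section{Preliminaries}

\subsection{Cubical complexes and halfspaces}

Throughout, $X$ is a finite-dimensional CAT(0) cubical complex, groups act
on $X$ by cubical automorphisms, and $d$ is the distance between vertices
in the $1$-skeleton. Each hyperplane divides the vertices into two nonempty
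sets, called its \emph{sides} or \emph{halfspaces}. We write $h^*$ for the
complement of a halfspace $h$. Halfspaces $h$ and $k$ \emph{cross} if
$h\cap k$, $h\cap k^*$, $h^*\cap k$ and $h^*\cap k^*$ are all nonempty. We
use two standard facts \cite{Sageev95}.

\begin{enumerate}
\item[(H1)] For vertices $y$ and $z$, exactly $d(y,z)$ halfspaces contain
$z$ but not $y$.
\item[(H2)] A family of pairwise crossing halfspaces has at most $\dim X$
members.
\end{enumerate}

Define the \emph{depth} of a halfspace $h$ from a vertex $y$ by
\[
\delta(y,h)=\#\{\text{halfspaces } k : k\supseteq h,\ y\notin k\}.
\]
This is finite, by (H1) with $z\in h$. It is positive exactly when
$y\notin h$, and $\delta(gy,gh)=\delta(y,h)$ for every automorphism $g$.

\begin{lem}\label{lem:depth}
Let $y$ and $z$ be vertices.
\begin{enumerate}
\item If $h\subsetneq k$ and $y\notin h$, then $\delta(y,h)>\delta(y,k)$.
\item If $h_1\supseteq h_2\supseteq\cdots$, then
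$\delta(y,h_n)-\delta(z,h_n)$ is eventually constant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every halfspace counted by $\delta(y,k)$ is counted by $\delta(y,h)$,
and the latter also counts $h$.

(2) Halfspaces containing neither $y$ nor $z$ cancel. The difference is
thus $p_n-q_n$, where $p_n$ counts the halfspaces $k\supseteq h_n$
containing $z$ but not $y$, and $q_n$ counts those containing $y$ but not
$z$. Both sequences are nondecreasing and bounded by $d(y,z)$.
\end{proof}

\subsection{The theorems of Ramsey and Dilworth}

An \emph{antichain} in a partially ordered set is a set of pairwise
incomparable elements.

\begin{thm}[Ramsey \cite{Ramsey30}]
For all $p,q$ there is a number $R(p,q)$ such that, if the pairs from a set
of size $R(p,q)$ are colored red and blue, then there are $p$ elements with
all pairs red or $q$ elements with all pairs blue.
\end{thm}

\begin{thm}[Dilworth {\cite[Thm~1.1]{Dilworth50}}]
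A partially ordered set, finite or infinite, whose antichains have at most
$w<\infty$ elements is a union of at most $w$ chains.
\end{thm}

\subsection{Bounded orbits}

The CAT(0) metric on $X$ is complete \cite[I.7.19]{BH99} and is at most $d$
on vertices. The circumcenter of a bounded orbit is therefore defined, and
it is a fixed point \cite[II.2.8]{BH99}. This gives:

\begin{lem}\label{lem:fixed}
A group acting on $X$ with a $d$-bounded orbit of vertices fixes a point of
$X$. It therefore preserves the smallest cube containing that point, and
has a finite index subgroup fixing a vertex.
\end{lem}

\section{The Main Theorem}

We derive Theorem~\ref{thm:main} from the following statement, in which
nothing is assumed about stabilizers.

\begin{thm}\label{thm:general}
Let $G$ act on $X$, and suppose that $G$ does not contain $F_2$. Then there
are a finite index subgroup $G_0\leq G$ and a homomorphism
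$\chi\colon G_0\to\integers^r$, with $0\leq r<\infty$, such that every
finitely generated subgroup of $\ker\chi$ has a bounded orbit of vertices.
\end{thm}

\begin{proof}
\emph{Step 1: There is a $G$-invariant family $\cS$ of halfspaces that
contains at least one side of each hyperplane and has no four pairwise
disjoint members.}

By Zorn's lemma, there is a maximal $G$-invariant family $\cU$ of pairwise
intersecting halfspaces, possibly empty. Put
\[
\cS=\{h : h\cap u\neq\emptyset \text{ for all } u\in\cU\}.
\]
This family is $G$-invariant. It contains $h$ or $h^*$ for each halfspace
$h$, since otherwise $\cU$ would have one member inside $h^*$ and another
inside $h$.

Suppose that $h_1,\dots,h_4\in\cS$ are pairwise disjoint. Each $h_i^*$ lies
in $\cS$, because it contains $h_j$ for $j\neq i$. So all translates of
$h_i^*$ meet all members of $\cU$. But $h_i^*\notin\cU$, because it misses
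$h_i\in\cS$. By the maximality of $\cU$, two translates of $h_i^*$ must be
disjoint. Thus $g_ih_i^*\cap h_i^*=\emptyset$ for some $g_i\in G$, and so
\[
g_i^{\pm1}h_j\subseteq g_i^{\pm1}h_i^*\subseteq h_i
\qquad\text{for all } j\neq i.
\]
A nonempty reduced word in $a=g_1g_2$ and $b=g_3g_4$ expands to a product
$g_{i_1}^{\pm1}\cdots g_{i_l}^{\pm1}$ in which consecutive indices differ.
For $j\notin\{i_1,i_l\}$, this product sends $h_j$ into $h_{i_1}$, so it is
not the identity. Hence $\langle a,b\rangle\cong F_2$, a contradiction.

\medskip
\emph{Step 2: Finitely many chains.}

For a vertex $y$, let $\cS_y=\{h\in\cS: y\notin h\}$, ordered by inclusion.
Then $g\cS_y=\cS_{gy}$ for $g\in G$. Since $\cS$ contains one or both sides
of each hyperplane, (H1) gives
\begin{equation}\label{eq:distance}
d(y,z)\leq|\cS_y\mathbin{\triangle}\cS_z|\leq 2d(y,z).
\end{equation}

Fix a vertex $x$. If $h,k\in\cS_x$ are incomparable, then $h\cap k^*$ and
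$h^*\cap k$ are nonempty, and $x\in h^*\cap k^*$. So $h$ and $k$ either
are disjoint or cross. By Step~1, (H2) and Ramsey's theorem, antichains in
$\cS_x$ have fewer than $R(4,\dim X+1)$ elements. By Dilworth's theorem,
$\cS_x$ is a union of finitely many chains. Let $\cC_1,\dots,\cC_r$ be the
infinite ones; they cover all but finitely many members of $\cS_x$.

On each chain, $\delta(x,\cdot)$ is a strictly order-reversing map to the
positive integers, by Lemma~\ref{lem:depth}(1). Hence $\cS_x$ has only
finitely many members of any given depth from $x$, and each $\cC_i$ can be
listed as a descending sequence.

\medskip
\emph{Step 3: The homomorphism.}

By Lemma~\ref{lem:depth}(2), for each $i$ and all vertices $y,z$ there is
an integer $\beta_i(y,z)$ such that
\begin{equation}\label{eq:beta}
\delta(y,h)-\delta(z,h)=\beta_i(y,z)
\qquad\text{for all but finitely many } h\in\cC_i.
\end{equation}
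It follows that $\beta_i(y,z)=\beta_i(y,v)+\beta_i(v,z)$ for every vertex $v$.

Let $g\in G$. The infinite set $g\cC_i$ lies in $\cS_{gx}$, which differs
from $\cS_x$ by a finite set, by \eqref{eq:distance}. So $g\cC_i$ has
infinite intersection with some $\cC_j$. Applying \eqref{eq:beta} to the
infinitely many $h\in\cC_i$ with $gh\in\cC_j$, we find that
$\beta_j(gy,gz)=\beta_i(y,z)$ for all $y,z$. Thus the action of $G$ on
functions of two vertices preserves the finite set
$\{\beta_1,\dots,\beta_r\}$. Let $G_0$ be the finite index subgroup fixing
each $\beta_i$, and define
\[
\chi\colon G_0\to\integers^r,\qquad
\chi(g)=\bigl(\beta_1(gx,x),\dots,\beta_r(gx,x)\bigr).
\]
This is a homomorphism, since for $g,g'\in G_0$ we have
\[
\beta_i(gg'x,x)=\beta_i(gg'x,gx)+\beta_i(gx,x)
=\beta_i(g'x,x)+\beta_i(gx,x).
\]

\medskip
\emph{Step 4: The kernel.}

Let $K\leq\ker\chi$ be generated by a finite set $T=T^{-1}$. For $t\in T$
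we have $\beta_i(t^{-1}x,x)=0$ for all $i$. So by \eqref{eq:beta}, all but
finitely many $h\in\cS_x$ satisfy
\[
\delta(x,th)=\delta(t^{-1}x,h)=\delta(x,h)\qquad\text{for every } t\in T.
\]
Choose $n\geq1$ greater than $\delta(x,h)$ for every exceptional $h$, and let
\[
\cD=\{h\in\cS:\delta(x,h)\geq n\}\subseteq\cS_x.
\]
Then $t\cD\subseteq\cD$ for all $t\in T$, so $\cD$ is $K$-invariant. By
Step~2, the number $m=|\cS_x\setminus\cD|$ is finite. For each $g\in K$, the
set $\cS_{gx}=g\cS_x$ likewise consists of $\cD$ and $m$ further
halfspaces. Hence $d(x,gx)\leq 2m$ by \eqref{eq:distance}, and the orbit
$Kx$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses pass to subgroups, so it suffices to treat $G$ itself.
Suppose that $G$ does not contain $F_2$. Take $G_0$ and $\chi$ from
Theorem~\ref{thm:general}, and let $N=\ker\chi$. By Lemma~\ref{lem:fixed},
each finitely generated subgroup of $N$ virtually fixes a vertex, and so is
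finite. If $M$ bounds the orders of the finite subgroups of $G$, then
$|N|\leq M$, since any $M+1$ elements of $N$ would generate a finite
subgroup of order greater than $M$.

Since $N$ is finite and $G_0/N$ embeds in $\integers^r$, the group $G_0$ is
finitely generated. The $G_0$-conjugates of an element $g\in G_0$ lie in the
finite set $gN$, so the centralizer of $g$ has finite index in $G_0$.
Intersecting the centralizers of finitely many generators, we see that the
center of $G_0$ has finite index. It is therefore a finitely generated
abelian subgroup of finite index in $G$.
\end{proof}

\end{document}
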